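# GOOD ROUGH PATH SEQUENCES FOR GAUSSIAN PROCESSES AND UNIQUENESS FOR ANTICIPATING STRATONOVICH EQUATIONS

Claude

*Autonomous unpublished manuscript*

Coutin, Friz and Victoir proved that the rough path solution of an anticipating equation driven by Brownian motion is a Stratonovich solution. We determine exactly which Gaussian rough paths, with covariance of finite $\rho$-variation for some $\rho<2$, have this property. We then study the converse. For fractional Brownian motion $X$, the equation $dY=Y\circ dX$, $Y_0=1$, has no continuous solution if $H\le1/4$ and exactly one if $H>1/2$. If $1/4<H\le1/2$, in particular for Brownian motion, its solutions are dense among all continuous processes starting at $1$. In this range, an affine system, or an analytic bracket-generating one, has a unique solution if and only if it is triangular.

**1. Introduction.** Let $X=(X_t)_{0\le t\le1}$ be a continuous $\mathbb R^d$-valued process on a probability space $(\Omega,\mathcal F,\mathbb P)$. We study the equation

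$$(1.1)\qquad Y_t=y_0+\int_0^tV_0(Y_u)\,du+\int_0^tV(Y_u)\circ dX_u$$

in $\mathbb R^n$. The point $y_0$ and the vector fields $V_0$ and $V=(V_1,\dots,V_d)$ are random, and may depend on the whole path of $X$.

The integral is that of Nualart and Pardoux [12], as in [1]. Write $X^D$ for the linear interpolation of $X$ along a deterministic subdivision $D$. A process $z$ is Stratonovich integrable if, for each $t$, the integrals $\int_0^tz\,dX^D$ converge in probability as the mesh $|D|$ of the subdivision of $[0,t]$ tends to $0$. The limit is $\int_0^tz\circ dX$. A *Stratonovich solution* is any continuous process satisfying (1.1) in this sense.

For Brownian motion with anticipating $y_0$ and $V_0$, Ocone and Pardoux [13] constructed a solution, unique in a class of processes with Malliavin regularity. See [10] for random coefficients. Coutin, Friz and Victoir [1] allowed all the data to anticipate. They showed that the interpolations of Brownian motion form a *good* sequence, meaning that $(X^D,X)$ converges to $(X,X)$ as a rough path, and deduced that the rough path solution satisfies (1.1). The preprint [2] also treats fractional Brownian motion with $H>1/4$.

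For Gaussian processes with covariance of finite $\rho$-variation, $\rho<2$, the rough path convergence of $X^D$ alone is proved in [7], with rates in [6]. Liu, Selk and Tindel [11] proved in this framework that trapezoid sums, which differ from the sums above, converge to rough integrals. Ohashi and Russo [14] identified rough and Russo–Vallois integrals for a class of Gaussian processes of Hölder regularity above $1/3$, under Malliavin conditions on the integrand.

Our first result extends Theorems 9 and 10 of [1] as far as is possible within the class of [7]. The interpolations are good, and rough path solutions are Stratonovich solutions, if and only if each $\int X^j\circ dX^j$ exists. This is equivalent to an explicit condition on the variances of increments, which holds for stationary increments and can fail for martingales.

The natural next question is whether the rough path solution is the *only* Stratonovich solution. We know of no earlier answer that does not restrict the class of solutions. We prove that it is the only one for every driver that is Hölder continuous of order greater than $1/2$. For fractional Brownian motion with $H\le1/4$, we prove that there is in general no solution. For $1/4<H\le1/2$ and under a rank condition, we prove that every continuous process starting at $y_0$ is a uniform limit of Stratonovich solutions. So a restriction such as that of [13] cannot be removed. In this range we characterize uniqueness for affine and for analytic bracket-generating vector fields. For general smooth fields we give only a sufficient condition for nonuniqueness.

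The construction of the extra solutions follows the scheme of convex integration, as in [3]. It uses the fact, known from [15, 5], that fast oscillations of a driver can create a drift. The arguments for uniqueness and nonexistence start from the Saks–Henstock lemma and Orlicz's use of random signs.

Section 2 collects the results we quote. Section 3 characterizes good Gaussian sequences. Section 4 proves uniqueness and nonexistence, and Section 5 proves nonuniqueness.

**2. Rough paths.** For $I=[s,t]$ we write $x_I=x_{s,t}=x_t-x_s$ and $\bar x_I=|I|^{-1}\int_Ix$. A subdivision is identified with its set of intervals, and $D_m$ is the dyadic subdivision of mesh $2^{-m}$. For a random variable $\xi$ we put $\|\xi\|_2=(\mathbb E|\xi|^2)^{1/2}$ and $\|\xi\|_0=\mathbb E(|\xi|\wedge1)$.

2.1. *Rough differential equations.* As in [1], $S(x)$ is the canonical lift of a path $x$ of bounded variation. If $\mathbf x$ is a geometric $p$-rough path, $S'(x,\mathbf x)$ is the joint lift given by Young integration, and $S''(\mathbf x)$ is the diagonal lift of two copies of $\mathbf x$. Both are continuous in $\mathbf x$. We use the following facts from [8, Chapters 9–12] and [4, Chapter 4].

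(R1) Let $U\in\mathrm{Lip}(p+\varepsilon)$ and $U_0\in\mathrm{Lip}(1+\varepsilon)$, and let $\zeta$ be continuous of bounded variation. Then $dy=U(y)\,d\mathbf x+U_0(y)\,d\zeta$ has a unique solution, continuous in $\mathbf x$ for $d_{p\text{-var}}$. The solution maps $\Phi_{s,t}:y_s\mapsto y_t$ are Lipschitz, uniformly in $s,t$.

(R2) Let $\mathbf x$ be $\alpha$-Hölder with $\alpha>1/4$, and let $U\in C_b^\infty$. The solution of $dy=U(y)\,d\mathbf x$ satisfies the Euler estimate
$$y_{s,t}=\sum_{k=1}^3\sum_{i_1,\dots,i_k}(U_{i_1}\cdots U_{i_{k-1}}U_{i_k})(y_s)\,\mathbf x^{i_1\dots i_k}_{s,t}+O(|t-s|^{4\alpha}),$$
where vector fields act as differential operators. The constant is locally bounded in the norms of $U$ and $\mathbf x$. The maps $\Phi_{0,t}$ are diffeomorphisms, and they, their inverses and their derivatives are jointly continuous in time and space.

(R3) (Sewing.) Suppose that $\Xi_{s,t}=o(t-s)$ uniformly, and that $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le K|t-s|^\theta$ for $s<u<t$, with $\theta>1$. Then $|\Xi_{s,t}|\le C_\theta K|t-s|^\theta$.

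Telescoping $r\mapsto\Phi_{r,t}(y_r)$ shows that, for a continuous path $y$,

$$(2.1)\qquad\sum_{[s,t]\in D_m}|y_t-\Phi_{s,t}(y_s)|\to0\quad\Longrightarrow\quad y_t=\Phi_{0,t}(y_0)\text{ for all }t.$$

2.2. *Gaussian processes.* For real, centered, continuous, jointly Gaussian processes $U,U'$ set
$$v_\rho(U,U';I)=\sup_{D,D'}\Big(\sum_{J\in D,\,J'\in D'}|\mathbb E\,U_JU'_{J'}|^\rho\Big)^{1/\rho},\qquad\langle U\rangle_{\rho;I}=v_\rho(U,U;I)^{1/2},$$
where $D,D'$ run over the subdivisions of $I$. Let $1\le\rho<2$.

(G1) For $\rho'>\rho$ and nonoverlapping rectangles $J\times J'\subset I^2$, we have $(\sum|\mathbb E\,U_JU'_{J'}|^{\rho'})^{1/\rho'}\le Cv_\rho(U,U';I)$ [9, Theorem 1].

(G2) The function $u\mapsto\mathbb E(\xi U_u)$ has $\rho$-variation at most $\|\xi\|_2\langle U\rangle_{\rho;I}$ on $I$ [7]. By Young's inequality, for deterministic $f$,
$$\Big\|\int_If\,dU\Big\|_2\le C(\|f\|_\infty+\|f\|_{2\text{-var}})\langle U\rangle_{\rho;I}.$$

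(G3) For $k\le3$ and independent piecewise linear $U^1,\dots,U^k$, the iterated integral $\int dU^1\cdots dU^k$ over $I$ has $L^2$ norm at most $C\prod_i\langle U^i\rangle_{\rho;I}$. This is [8, Proposition 15.28] with (G1) and rescaling. For $k=2$, the Young–Towghi inequality [7, 9] gives the bound $C\langle U^1\rangle_{\rho_1;I}\langle U^2\rangle_{\rho_2;I}$ whenever $1/\rho_1+1/\rho_2>1$, $U^1$ is continuous and $U^2$ is Lipschitz.

(G4) If $X$ has independent components with $\langle X^j\rangle_{\rho;[0,1]}<\infty$, then $S(X^D)$ converges in probability, in $p$-variation for every $p>2\rho$, to a geometric rough path $\mathbf X$ [7].

Without independence, *the bounds in (G3) still hold for the projection onto the $k$th Wiener chaos*. Indeed, that projection is the multiple Wiener integral of a tensor whose norm is the $L^2$ norm of the integral formed with independent copies, and symmetrization does not increase this norm.

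We also use the equivalence of moments on a finite sum of chaoses, and Kolmogorov's criterion for iterated integrals and their differences ([8, Appendix A], [4, Chapter 3]). Together they turn Hölder bounds in $L^2$ into pathwise Hölder bounds with any smaller exponents, with constants controlled in every $L^q$.

**3. Good rough path sequences for Gaussian processes.**

3.1. *The criterion.* In this section $X$ is a centered continuous Gaussian process with independent components and $X_0=0$. We assume that, for some $\rho\in[1,2)$ and some continuous strictly increasing function $\tau$,

$$(3.1)\qquad\langle X^j\rangle_{\rho;I}\le\tau_I^{1/(2\rho)}\quad\text{for all }j,I.$$

By [9, Theorem 1], every covariance of finite $\rho$-variation satisfies this after an arbitrarily small increase of $\rho$. Fractional Brownian motion with $1/4<H\le1/2$ satisfies it with $\rho=1/(2H)$ and $\tau$ linear [9]. For $I=[s,t]$ define
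$$\mu_I^j=\frac1{2|I|}\int_s^t\big(\mathbb E(X^j_{s,u})^2-\mathbb E(X^j_{u,t})^2\big)\,du,\qquad\mu(D)=\sum_j\sum_{I\in D}|\mu^j_I|.$$

THEOREM 1. *Let $2\rho<p<4$. The following are equivalent.*

*(a) $\mu(D)\to0$ as $|D|\to0$.*

*(b) $d_{p\text{-var}}(S'(X^D,\mathbf X),S''(\mathbf X))\to0$ in every $L^q$, $q<\infty$, as $|D|\to0$.*

*(c) For all random $y_0$, $V_0\in\mathrm{Lip}(1+\varepsilon)$ and $V\in\mathrm{Lip}(p+\varepsilon)$, the rough path solution of (1.1) is a Stratonovich solution.*

*(d) Each $X^j$ is Stratonovich integrable with respect to itself.*

*If $\tau$ is linear and $\mu\equiv0$, then the $1/p$-Hölder distance between the two rough paths in (b) has $L^q$ norm at most $C_q|D|^\nu$ for all $D$, with $\nu>0$. In particular, it tends to $0$ almost surely along $(D_m)$.*

EXAMPLE 1. If $X$ has stationary increments, the substitution $u\mapsto s+t-u$ shows that $\mu\equiv0$.

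EXAMPLE 2. Let $X$ be Brownian motion time-changed by the Cantor function, so that $\rho=1$. Let $[s,s+3^{-m}]$ be a Cantor interval of generation $m$ other than the last. Then $I=[s,s+2\cdot3^{-m}]$ has $\mu_I=2^{-m-2}$. These $2^m-1$ intervals do not overlap, so (a) fails.

3.2. *The joint lift.* The proof rests on three lemmas.

LEMMA 1. *If each of $U,U'$ is a component of $X$ or of $X^D$, then $v_\rho(U,U';I)\le C(\tau_I+\tau^D_I)^{1/\rho}$.*

PROOF. We may take $d=1$. On $I$, up to a constant, $X^D=X'+\xi_1\psi_1+\xi_2\psi_2$. Here $X'$ has the increments of $X^D$ on the intervals of $D$ contained in $I$ and is constant elsewhere. The other terms come from the at most two remaining intervals $J\in D$ that overlap $I$. The functions $\psi_i$ increase from $0$ to $1$, and $\xi_i=X_J|I\cap J|/|J|$, so that $\|\xi_i\|_2\le(\tau^D_I)^{1/(2\rho)}$.

Linear interpolation multiplies the $\rho$-variation of a path in a normed space by at most $3$. Applying this in each variable, with values in $\ell^\rho$, bounds $v_\rho(X',X;I)$ and $v_\rho(X',X';I)$ by $9\tau_I^{1/\rho}$. The terms containing $\xi_i\psi_i$ are bounded by (G2). $\square$

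Fix $D$. Let $\sigma$ be the sum of $\tau$ and the piecewise linear function with increments $\tau_J+\sum_j|\mu^j_J|$, $J\in D$. Put $\eta=\max_{J\in D}\tau_J+\mu(D)$. Below, constants depend only on $\rho$, $d$ and an upper bound for $\sigma_{0,1}$, and $\nu$ denotes positive exponents. The process $Z=X-X^D$ vanishes at the points of $D$, and $\|Z^j_u\|_2\le2\tau_J^{1/(2\rho)}$ for $u\in J\in D$.

LEMMA 2. *Let $d=1$ and $U,U'\in\{X,X^D\}$. Then $m(s,t)=\mathbb E\int_s^tU_{s,u}\,dU'_u$ satisfies*
$$|m(s,t)|\le C\sigma_{s,t}^{1/\rho},\qquad|m(s,t)-\tfrac12\mathbb EX_{s,t}^2|\le C\eta^{1/(2\rho)}.$$

PROOF. If $U=U'$, the integral is $U_{s,t}^2/2$ and the bounds are clear. By integration by parts, it remains to bound $G(s,t)=\mathbb E\int_s^tZ_{s,u}\,dX^D_u$ by both right-hand sides. If $[s,t]\subset J\in D$, then
$$|G(s,t)|\le4\tau_J^{1/\rho}(t-s)/|J|\le4(\tau^D_{s,t})^{1/\rho},$$
which suffices. Otherwise let $s'\le t'$ be the first and last points of $D$ in $[s,t]$. Since $\mu_J=\mathbb E(\bar Z_JX_J)$,
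$$G(s,t)=G(s,s')+\sum_{J\subset[s',t']}\mu_J+G(t',t)+\mathbb E(Z_{s,s'}X^D_{s',t}).$$
The sum is at most $\sigma_{s,t}\wedge\eta$ in absolute value. The last term is at most $C(\sigma_{s,t}\wedge\eta)^{1/(2\rho)}\sigma_{s,t}^{1/(2\rho)}$. $\square$

LEMMA 3. *At each level $k\le3$, both $S'(X^D,\mathbf X)^k_{s,t}$ and $S''(\mathbf X)^k_{s,t}$ have $L^2$ norm at most $C\sigma_{s,t}^{k/(2\rho)}$. Their difference has $L^2$ norm at most $C\eta^\nu$.*

PROOF. Suppose first that $X$ is piecewise linear. A coordinate of $S'$ is an integral $\int dU^1\cdots dU^k$ of components of $X$ and $X^D$. The corresponding coordinate of $S''$ is obtained by erasing the superscripts $D$. Fix $\rho'\in(\rho,2)$. Interpolating between Lemma 1 and the uniform bound on $Z$ gives $\langle Z^j\rangle_{\rho';[0,1]}\le C\eta^\nu$.

For the projections onto the $k$th chaos, the first bound follows from (G3) and Lemma 1. The difference is a sum of at most $k$ iterated integrals, each with a factor $Z^j$. So the second bound follows from (G3) with exponent $\rho'$.

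For $k=2$ only the mean remains, and Lemma 2 applies. For $k=3$ only the first chaos remains. By Wick's formula this projection is
$$\int_s^tm_{23}(u,t)\,dU^1_u+\int_s^t\mathbb E(U^1_{s,u}U^3_{u,t})\,dU^2_u+\int_s^tm_{12}(s,u)\,dU^3_u,$$
where $m_{ij}(s,t)=\mathbb E\int_s^tU^i_{s,u}\,dU^j_u$. The increments of the three integrands over $[u,v]$ are
$$-m_{23}(u,v)-\mathbb EU^2_{u,v}U^3_{v,t},\qquad\mathbb EU^1_{u,v}U^3_{v,t}-\mathbb EU^1_{s,u}U^3_{u,v},\qquad m_{12}(u,v)+\mathbb EU^1_{s,u}U^2_{u,v}.$$
As $[u,v]$ runs through a subdivision, the rectangles $[s,u]\times[u,v]$ do not overlap, and neither do the rectangles $[u,v]\times[v,t]$. By (G1) and Lemmas 1 and 2, each integrand has supremum and $\rho'$-variation at most $C\sigma_{s,t}^{1/\rho}$. Erasing the superscripts changes it by at most $C\eta^{1/(2\rho)}$ uniformly, hence by at most $C\eta^\nu$ in $2$-variation. It changes the integrator by $0$ or by a component of $Z$. Both bounds now follow from (G2).

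For general $X$, apply this to $X^{D'}$, where $D'$ refines $D$. By Lemma 1, $X^{D'}$ satisfies (3.1) with $C(\tau+\tau^{D'})$. As $|D'|\to0$, this function tends to $2C\tau$, and the numbers $\mu^j_J$, $J\in D$, tend to those of $X$. We conclude by (G4), the continuity of $S'$ and $S''$, and Fatou's lemma. $\square$

PROOF OF THEOREM 1. (a)$\Rightarrow$(b). Let $2\rho<p'<p$. A geometric mean of the bounds in Lemma 3 shows that the difference at level $k$ has $L^2$ norm at most $C\eta^\nu\sigma_{s,t}^{k/p'}$. Use $\sigma$ as the time parameter. Kolmogorov's criterion bounds the $L^q$ norm of the $1/p$-Hölder distance by $C_q\eta^\nu$, with a smaller $\nu$. The $p$-variation distance does not depend on the parametrization, and $\eta\to0$, so (b) follows. If $\tau$ is linear and $\mu\equiv0$, then $\sigma=2\tau$ and $\eta=C|D|$, which gives the last assertion.

(b)$\Rightarrow$(c). This is the argument of [1]. Consider the system $dY=V_0(Y)\,dt+V(Y)\,dx$, $dA=V(Y)\,dx'$, with $A_0=0$. When $(x',x)$ is $S'(X^D,\mathbf X)$, we get $A=\int V(Y)\,dX^D$. When it is $S''(\mathbf X)$, we get $A=Y-y_0-\int V_0(Y)\,dt$. Apply (R1).

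(c)$\Rightarrow$(d). Take $dY^1=dX^j$ and $dY^2=Y^1\,dX^j$, with the vector field cut off outside a random ball containing the solution.

(d)$\Rightarrow$(a). We may take $d=1$. For a subdivision $D$ of $[0,t]$,
$$\int_0^tX\,dX^D=\tfrac12X_t^2+\sum_{J\in D}\bar Z_JX_J.$$
Convergence in probability in a finite sum of chaoses implies convergence in $L^2$. Hence $\sum_{J\in D}\mu_J$ has a limit as $|D|\to0$.

To identify it, subdivide $[0,t]$ by the points of $r+h\mathbb Z$ and average over $r\in[0,h]$. The intervals of length $h$ contribute
$$\frac1{2h}\int_0^1\int_0^{t-h}\big(\mathbb EX^2_{r,r+xh}-\mathbb EX^2_{r+h-xh,r+h}\big)\,dr\,dx.$$
The two terms are translates of each other in $r$ by at most $h$. So this quantity, like the contribution of the two end intervals, is bounded by $\sup_{|I|\le h}\mathbb EX_I^2$. The limit is therefore $0$. By subtraction, it is $0$ for subdivisions of any interval.

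Now let $D$ subdivide $[0,1]$. Keep the intervals with $\mu_J>0$ and refine the others indefinitely. This gives $\sum_{J\in D}\mu_J^+\le\sup_{|D'|\le|D|}|\sum_{J\in D'}\mu_J|$, which tends to $0$. The negative parts are treated in the same way. $\square$

**4. Uniqueness and nonexistence.**

4.1. *A property of all solutions.* Let $X$ be any continuous process, let $V_0,V$ be continuous, and let $Y$ be a Stratonovich solution. Put $z=V(Y)$ and
$$R_I=Y_I-\int_IV_0(Y_u)\,du-\bar z_IX_I,\qquad r_I=|R_I|^2\wedge1.$$
By continuity, $r_I=|R_I|^2$ for all $I$ shorter than some random positive length.

LEMMA 4. *There is a function $\epsilon(\delta)$, tending to $0$ with $\delta$, such that $\|\sum_{I\in\mathcal J}|R_I|^2\|_0\le\epsilon(\delta)$ for every finite family $\mathcal J$ of nonoverlapping intervals of length at most $\delta$.*

PROOF. By the definition of a solution, $\epsilon_0(\delta)=\sup_{|D|\le\delta}\|\sum_{I\in D}R_I\|_0$ tends to $0$. The sums over subdivisions of any fixed subinterval also tend to $0$ in probability. Completing $\mathcal J$ by finer and finer subdivisions of its complement gives $\|\sum_{\mathcal J}R_I\|_0\le\epsilon_0(\delta)$. Hence $\|\sum_{\mathcal J}\pm R_I\|_0\le2\epsilon_0(\delta)$ for every deterministic choice of signs.

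For independent fair signs, the Paley–Zygmund inequality gives $|\sum\pm R_I|^2\ge\frac14\sum|R_I|^2$ with conditional probability at least $3/16$. So $\epsilon=22\epsilon_0$ works. $\square$

We shall apply this to families $\mathcal J$ drawn at random on an auxiliary probability space, with expectation $\mathbb E'$. Put $T=\sum_{\mathcal J}r_I$. If $M\ge0$ is a random variable on $\Omega$ such that $\mathbb E'T\ge M/2$ and $\mathbb E'T^2\le M^2+M$, then

$$(4.1)\qquad\mathbb P(M\ge4)\le20\,\epsilon(\delta).$$

Indeed, on $\{M\ge4\}$ the Paley–Zygmund inequality gives $\mathbb P'(T\ge1)\ge M^2/(16(M^2+M))\ge1/20$, and Fubini's theorem applies.

4.2. *Drivers of regularity above one half.*

THEOREM 2. *Let $X$ have $\alpha$-Hölder paths, $1/2<\alpha\le1$. Let $y_0$, $V_0\in\mathrm{Lip}(1+\varepsilon)$ and $V\in\mathrm{Lip}(1/\alpha+\varepsilon)$ be random. Then the Young solution is the only Stratonovich solution of (1.1).*

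PROOF. The Young solution satisfies $R_I=O(|I|^{2\alpha})$, so it is a Stratonovich solution. Let $Y$ be an arbitrary one.

Fix $0<\lambda<2\alpha-1$ and take $m_0$ with $\sum_{m\ge m_0}2^{-\lambda m}\le1/2$. For $m_0\le m\le m_1$, mark each $I\in D_m$ independently with probability $2^{-\lambda m}$. Let $\mathcal J$ be the family of maximal marked intervals. Each such $I$ belongs to $\mathcal J$ with probability at least $2^{-\lambda m}/2$. Thus (4.1) applies with $\delta=2^{-m_0}$ and
$$M=\sum_{m=m_0}^{m_1}2^{-\lambda m}\sum_{I\in D_m}r_I.$$
Letting $m_1\to\infty$ and then $m_0\to\infty$ shows that this series converges almost surely. With random constants, we get $\sum_{D_m}|Y_I|^2\le C2^{\lambda m}$. By the Cauchy–Schwarz inequality, the numbers $q_m=2^{-\alpha m}\sum_{D_m}|Y_I|$ are summable.

For $I=[s,t]\in D_m$, dyadic expansion of $u$ and continuity of $Y$ give
$$\frac1{|I|}\int_I|Y_{s,u}|\,du\le\sum_{l>m}2^{m-l}\sum_{J\in D_l,\,J\subset I}|Y_J|.$$
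Therefore $\sum_{D_m}|(\bar z_I-z_s)X_I|\le C\sum_{l>m}q_l\to0$. So the Stratonovich integral over a dyadic interval is the limit of its dyadic left-point Riemann sums. Passing from level $l-1$ to level $l$ changes these sums by terms whose absolute values add up to at most $Cq_l$. Hence, almost surely,
$$\sum_{[s,t]\in D_m}\Big|Y_{s,t}-\int_s^tV_0(Y_u)\,du-V(Y_s)X_{s,t}\Big|\le C\sum_{l>m}q_l\to0.$$
The Young flow satisfies $\Phi_{s,t}(y)=y+V_0(y)(t-s)+V(y)X_{s,t}+O(|t-s|^{2\alpha})$. We conclude by (2.1). $\square$

4.3. *Hurst parameter at most one quarter.*

THEOREM 3. *Let $X$ be a fractional Brownian motion with $H\le1/4$. Let $V_0$ be continuous and $V$ of class $C^1$. Every Stratonovich solution satisfies, almost surely, $DV_j(Y_t)V_i(Y_t)=0$ for all $t$ and all $i,j\ge1$. In particular, there is no solution if some $DV_j(y_0)V_i(y_0)$ is nonzero with positive probability.*

PROOF. Let $I=[s,s+2h]\in D_m$ have halves $I^-$ and $I^+$. Put
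$$\Delta_I=R_I-R_{I^-}-R_{I^+}=\tfrac12(\bar z_{I^+}-\bar z_{I^-})(X_{I^+}-X_{I^-}),\qquad\varrho_I=\frac1h\int_{I^-}|R_{[u,u+h]}|\,du.$$
By Lemma 4, $\sum_I|\Delta_I|^2\to0$ in probability as $m\to\infty$. Apply (4.1) to the intervals $[u_I,u_I+h]$, with $u_I$ independent and uniform in $I^-$, and with $M=\mathbb E'T$. It shows that $\sum_I\varrho_I^2\le4$ with probability tending to $1$.

Set $P_I=h^{-H}(\bar X_{I^+}-\bar X_{I^-})$, $Q_I=h^{-H}(X_{I^+}-X_{I^-})$ and $K_I=h^{-H}\operatorname{osc}_IX$. Uniformly in $I$ and $u\in I^-$,
$$z_{u,u+h}=(DV(Y_s)+o(1))Y_{u,u+h},\qquad Y_{u,u+h}=(V(Y_s)+o(1))X_{u,u+h}+R_{[u,u+h]}+O(h).$$
Averaging over $u$ gives
$$2h^{-2H}\Delta_I=\sum_{i,j}(DV_j\,V_i)(Y_s)P^i_IQ^j_I+o(1)K_I^2+O\big(h^{-H}(\varrho_I+h)K_I\big).$$
Take norms, multiply by $|I|$ and sum over $I$. The left side is at most $Ch^{1/2-2H}(\sum|\Delta_I|^2)^{1/2}$, which tends to $0$ in probability. The error terms also tend to $0$, by the Cauchy–Schwarz inequality and because $\sum|I|K_I^2$ is bounded in $L^1$.

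By scaling, the pairs $(P_I,Q_I)$ are distributed as an initial segment of a fixed stationary ergodic sequence. Approximate the continuous coefficients by step functions and apply the ergodic theorem. The main term converges in probability to
$$\int_0^1\mathcal N\big((DV_j\,V_i)(Y_t)\big)\,dt,\qquad\text{where }\mathcal N(a)=\mathbb E\Big|\sum_{i,j}a_{ij}P^iQ^j\Big|.$$
So this integral vanishes. Time reversal preserves $P$ and changes the sign of $Q$, so these nondegenerate Gaussian vectors are independent. The products $P^iQ^j$ are then orthogonal and nonzero, and $\mathcal N$ is a norm. $\square$

**5. Nonuniqueness.**

5.1. *Subsolutions.* From now on $X$ is a fractional Brownian motion with $1/4<H\le1/2$, and the random vector fields $V_0,\dots,V_d$ are smooth. Let $\mathcal A(y)$ be the linear span of the matrices
$$(V_{i_1}\cdots V_{i_k}DV_j)(y),\qquad k\ge0,\quad1\le i_1,\dots,i_k,j\le d,$$
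where the $V_i$ differentiate the Jacobian $DV_j$ entry by entry. Let $L\subset\mathbb R^n$ be a deterministic subspace such that, almost surely,

$$(5.1)\qquad\operatorname{span}\{Av:A\in\mathcal A(y),\ v\in L\}=L\quad\text{for all }y.$$

For example, $L=\mathbb R^n$ works if some $DV_j(y)$ is invertible at each $y$. For $n=d=1$ it also works for $V(y)=\sin y$.

Let $\mathcal B$ be the space of measurable $L$-valued processes with bounded paths. A *subsolution* is a pair $(Y,e)$, where $e\in\mathcal B$ and $Y$ is a nonexploding solution of the rough equation
$$dY=V_0(Y)\,dt+V(Y)\,d\mathbf X+e\,dt,\qquad Y_0=y_0.$$
We call $e$ the *defect*. By Theorem 1(b) and the proof of (b)$\Rightarrow$(c),

$$(5.2)\qquad\int_0^tV(Y)\circ dX=Y_t-y_0-\int_0^tV_0(Y_u)\,du-\int_0^te_u\,du.$$

THEOREM 4. *Assume (5.1). For every subsolution $(Y,e)$ and every $\delta>0$, there is a Stratonovich solution $\tilde Y$ of (1.1) with $\sup_t|\tilde Y_t-Y_t|\le\delta$ almost surely. Its paths are Hölder continuous of every order less than $H$.*

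We may assume $\delta\le1$. We cut off the vector fields outside the random ball of radius $\sup|Y|+2$, so that they belong to $C_b^\infty$. Condition (5.1) will be used only along paths within distance $1$ of $Y$.

We measure defects and integrands by
$$[e]=\sup_c\Big\|\int_0^1c_ue_u\,du\Big\|_0,\qquad\|z\|_*=\sup_{D,t}\Big\|\int_0^tz\,dX^D\Big\|_0.$$
Here and below $c$ is a *deterministic* measurable function with $|c|\le1$. Both quantities satisfy the triangle inequality. We shall replace $e$ by a defect that is arbitrarily small for $[\,\cdot\,]$, while changing $V(Y)$ by about $C[e]$ in $\|\cdot\|_*$. This takes three lemmas.

5.2. *The oscillations.* Let $\kappa=\frac12\int_0^1|x^{2H}-(1-x)^{2H}|\,dx$. For $u\in J\in D_l$ and $h=2^{-l}$, define
$$w^{(l)}_u=\kappa^{-1}h^{-2H}\operatorname{dist}(u,\partial J)\,X_J,\qquad w=\frac1N\sum_{l=N+1}^{2N}w^{(l)}.$$
Each scale has the same mean area against $X$, while different scales are tested by orthogonal parts of a deterministic function. Averaging therefore keeps the area and makes $\dot w$ small for $[\,\cdot\,]$, even when $H=1/2$.

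LEMMA 5. *There are numbers $\varepsilon_N\to0$ and deterministic functions $g^D$, depending on $N$, with $|g^D|\le2/\kappa$, such that the following hold for all $D$, $c$, $i$, $j$ and $s<t$.*

*(i) $\|\int_0^1f\,dw^j\|_2\le\varepsilon_N\|f\|_{L^2[0,1]}$ for deterministic $f$.*

*(ii) The integrals $A=\int_s^tw^j_{s,u}\,dX^{D,i}_u$ and $A'=\int_s^tX^i_{s,u}c_u\,dw^j_u$ have $L^2$ norm at most $C_H|t-s|^{H+1/2}$, and*
$$\Big\|A-\delta_{ij}\int_s^tg^D\Big\|_2+\Big\|A'+\delta_{ij}\int_s^tc\Big\|_2\le\varepsilon_N.$$

PROOF. We omit the index when only one component is involved. For $J=[a,b]\in D_l$ put $\psi_J(u)=\frac12(|u-a|^{2H}-|u-b|^{2H})$, so that $\mathbb E(X_IX_J)=(\psi_J)_I$. Since $2H\le1$, we have $|\psi_J|\le h^{2H}/2$, the total variation of $\psi_J$ is at most $2h^{2H}$, and $|\psi_J'(u)|\le\operatorname{dist}(u,\partial J)^{2H-1}$ on $J$. Let $\chi_l$ equal $1$ on the left half and $-1$ on the right half of each $J\in D_l$. Then $\dot w^{(l)}=\kappa^{-1}h^{-2H}\chi_lX_J$ on $J$.

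(i) The matrix $(\mathbb EX_JX_{J'})_{J,J'\in D_l}$ has absolute row sums at most $2h^{2H}$. Hence
$$\Big\|\int f\,dw^{(l)}\Big\|_2^2\le2\kappa^{-2}h^{-2H}\sum_J\Big(\int_Jf\chi_l\Big)^2=2\kappa^{-2}h^{1-2H}\|\Pi_lf\|_{L^2}^2,$$
where $\Pi_l$ is the projection onto the Haar functions of level $l$. The Cauchy–Schwarz and Bessel inequalities give (i) with the constant $\sqrt2\,\kappa^{-1}N^{-1/2}$.

(ii) By (i), $\langle\int_0^\cdot c\,dw\rangle_{2;I}\le CN^{-1/2}|I|^{1/2}$. By Lemma 1, both $\langle X\rangle_{1/(2H);I}$ and $\langle X^D\rangle_{1/(2H);I}$ are at most $C|I|^H$. Since $1/2+2H>1$, (G3) bounds the standard deviations of $A$ and $A'$ by $CN^{-1/2}|t-s|^{H+1/2}$. It remains to compute the means, which vanish unless $i=j$.

For $A'$ we have, when $u\in J$,
$$\mathbb E(X_{s,u}\dot w^{(l)}_u)=q(2^lu)-\kappa^{-1}h^{-2H}\psi_J(s)\chi_l(u).$$
Here $q$ is the $1$-periodic function equal to $-|x^{2H}-(1-x)^{2H}|/(2\kappa)$ on $[0,1]$, and its mean is $-1$. Both terms are bounded by $1/(2\kappa)$, so $|\mathbb EA'|\le(t-s)/\kappa$. The average over $l$ of the first term tends to $-1$ in $L^2[0,1]$, by the mean ergodic theorem for the doubling map. The second terms are orthogonal for different $l$, so their average has norm at most $N^{-1/2}/(2\kappa)$. Thus $\mathbb EA'+\int_s^tc\to0$ uniformly.

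For $A$, put $g^D(u)=\mathbb E(w_u\dot X^D_u)$. Let $u\in I\cap J$ with $I\in D$ and $J\in D_l$, and put $\Delta=\operatorname{dist}(u,\partial J)$. Then
$$\mathbb E(w^{(l)}_u\dot X^D_u)=\kappa^{-1}h^{-2H}\Delta\,(\psi_J)_I/|I|.$$
We have $|(\psi_J)_I|/|I|\le2h^{2H}/\Delta$. This follows from the bound on $\psi_J$ if $|I|\ge\Delta/2$, and from the bound on $\psi_J'$ otherwise. So $|g^D|\le2/\kappa$. Finally,
$$\mathbb EA=\int_s^tg^D-\mathbb E(w_sX^D_{s,t})=\int_s^t\mathbb E(\dot w_uX^D_{u,t})\,du.$$
The covariance of $X_J$ with any increment of $X^D$ is at most $h^{2H}$ in absolute value. The first expression therefore gives $|\mathbb EA-\int_s^tg^D|\le2^{-N}/\kappa$, and the second gives $|\mathbb EA|\le(t-s)/\kappa$. $\square$

5.3. *Removing the defect.* Fix $\alpha\in(1/4,H)$ and choose $\beta\in(\alpha,1/2)$ such that $\theta=\min(2\alpha+\beta,4\alpha)>1$. Note that $\theta<1+\alpha$. In this subsection:

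- the constants in $O(\cdot)$ are random, independent of $s,t$, and bounded in probability uniformly in $N,D,c$;
- $o(1)$ denotes a random variable whose $\|\cdot\|_0$ tends to $0$ as $N\to\infty$, uniformly in $s,t,D,c$.

For a process $A$,

$$(5.3)\qquad A_{s,t}=O(|t-s|^\theta)+o(1)\quad\Longrightarrow\quad A_{0,t}=o(1).$$

To see this, cut $[0,t]$ into $m$ equal parts, let $N\to\infty$, and then let $m\to\infty$.

By Lemma 5 and Kolmogorov's criterion, $\int_s^tc\,dw=O(|t-s|^\beta)$, and the integrals in Lemma 5(ii) are $O(|t-s|^{\alpha+\beta})$. Also $\int_s^tw^i_{s,u}\,dw^j_u=O(|t-s|^{2\beta})$. For $i=j$ this integral is half a square, and for $i\ne j$ the required $L^2$ bound follows from Lemma 5(i) by conditioning on $w^i$. Integration by parts, with $c=1$, gives

$$(5.4)\qquad\int_s^tw^j_{s,u}\,dX^i_u=\delta_{ij}(t-s)+o(1).$$

A *random polynomial* is a polynomial in $t$, of deterministically bounded degree, whose coefficients are $L$-valued random variables.

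LEMMA 6. *Let $(Y,e)$ be a subsolution, let $a_1,\dots,a_d$ be random polynomials, and put $f=\sum_jDV_j(Y)a_j$. Let $Y^N$ be the subsolution with defect $e^N=e-f+\sum_ja_j\dot w^j$. Then $Y^N\to Y$ in probability in every Hölder norm of order less than $H$, and*
$$\int_0^t\big(V(Y^N)-V(Y)\big)\,dX^D=\int_0^tf_ug^D_u\,du+o(1).$$

PROOF. Let $\zeta_t=(t,\int_0^t(e-f))$, and let $\mathbf x$ be the joint lift of $(X,X^D,w,\zeta)$ up to level $3$. Give the letters of these four groups the weights $\alpha,\alpha,\beta,1$. We claim that the coordinate of $\mathbf x_{s,t}$ indexed by a word of total weight $\gamma$ is $O(|t-s|^\gamma)$.

For words in $X$ and $X^D$ this follows from the last part of Theorem 1. For the other words of length at most $2$ without $\zeta$, it follows from the bounds above and integration by parts. It is clear for a single letter $\zeta$. Every remaining word has weight greater than $1$ and contains a Lipschitz letter, so its coordinate is negligible compared with $t-s$ for fixed $N$ and $D$. Chen's relation and (R3) then prove the claim, by induction on the length.

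Apply (R2) to the system for $(t,Y^N,\int V(Y^N)\,dX^D)$ driven by $\mathbf x$, with the polynomials cut off away from $[0,1]$. Words of weight at least $\theta$ go into the remainder. The two-letter words $Xw$, $X^Dw$ and $ww$ have coefficient zero, because $a_j$ depends only on time. We obtain
$$\begin{aligned}Y^N_{s,t}={}&\mathcal E_{s,t}(Y^N_s)+V_0(Y_s^N)(t-s)+\int_s^t(e-f)+\sum_ja_j(s)w^j_{s,t}\\&+\sum_{i,j}DV_i(Y^N_s)a_j(s)\int_s^tw^j_{s,u}\,dX^i_u+O(|t-s|^\theta)\end{aligned}$$
and

$$(5.5)\qquad\int_s^tV(Y^N)\,dX^D=\mathcal E^D_{s,t}(Y^N_s)+\sum_{i,j}DV_i(Y^N_s)a_j(s)\int_s^tw^j_{s,u}\,dX^{D,i}_u+O(|t-s|^\theta).$$

The functions $\mathcal E_{s,t}$ and $\mathcal E^D_{s,t}$ collect the words in $X$ and $X^D$. They do not depend on $N$, and their Lipschitz constants are $O(1)$.

Let $\Psi$ be the flow of
$$dy=V(y)\,d\mathbf X+\Big(V_0(y)+\sum_jDV_j(y)a_j(t)+e_t-f_t\Big)dt.$$
Comparing Euler expansions and using (5.4), we get
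$$Y^N_t-\Psi_{s,t}(Y^N_s)=O(|t-s|^\theta)+o(1).$$
Since $f$ is $\alpha$-Hölder, we also have $Y_t-\Psi_{s,t}(Y_s)=O(|t-s|^\theta)$. So $Y_t=\Psi_{0,t}(y_0)$ by (2.1). Applying (5.3) to $r\mapsto\Psi_{r,t}(Y^N_r)$ gives $Y^N_t-Y_t=o(1)$. As $Y^N_{s,t}=O(|t-s|^\alpha)$, the convergence holds in every Hölder norm of order less than $\alpha$, and $\alpha<H$ is arbitrary.

Finally, subtract from (5.5) the expansion $\int_s^tV(Y)\,dX^D=\mathcal E^D_{s,t}(Y_s)+O(|t-s|^\theta)$. By Lemma 5(ii), the difference is $\int_s^tfg^D+O(|t-s|^\theta)+o(1)$. Apply (5.3) again. $\square$

LEMMA 7. *Let $(Y,e)$ be a subsolution along which (5.1) holds.*

*(i) For every random smooth matrix function $F$ and every random polynomial $a$,*
$$[F(Y)a\dot w^i+(V_iF)(Y)a]\to0\quad\text{as }N\to\infty.$$
*In particular, $[a\dot w^i]\to0$.*

*(ii) The processes $\sum_jDV_j(Y)a_j$, with $a_j$ random polynomials, are dense in $\mathcal B$ for $[\,\cdot\,]$.*

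PROOF. (i) Put $G=F(Y)a$ and $G^k=(V_kF)(Y)a$. Then $G^k$ is $\alpha$-Hölder and $G_{s,t}=\sum_kG^k_sX^k_{s,t}+O(|t-s|^{2\alpha})$. By (R3),
$$\int_s^tGc\,dw^i=G_s\int_s^tc\,dw^i+\sum_kG^k_s\int_s^tX^k_{s,u}c_u\,dw^i_u+O(|t-s|^{2\alpha+\beta}).$$
By Lemma 5, the right side is $-\int_s^tG^i_uc_u\,du+O(|t-s|^\theta)+o(1)$. Now use (5.3), which is uniform in $c$.

(ii) Let $\mathcal C$ be the closure in $\mathcal B$ of these processes. It is a linear space. Enumerate the functions $V_{i_1}\cdots V_{i_k}DV_j$ as $F_1,F_2,\dots$. Along $Y$ they map $L$ into $L$. Call such a function $F$ *admissible* if $F(Y)b\in\mathcal C$ for all $b\in\mathcal B$.

It suffices to check this when $b$ is a random polynomial. Indeed, the projections of $b$ onto polynomials converge to $b$ pathwise in $L^2[0,1]$, and $[x]\le\|\int_0^1|x_u|\,du\|_0$. Hence each $DV_j$ is admissible. If $F$ is admissible, then $F(Y)a\dot w^i\in\mathcal C$ for every $N$, and (i) shows that $V_iF$ is admissible. So all the $F_k$ are admissible.

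Let $\Omega_m$ be the event that $(b_k)\mapsto\sum_{k\le m}F_k(Y_t)b_k$ maps $L^m$ onto $L$ for every $t$. By (5.1) and compactness of the path, $\mathbb P(\Omega_m)\to1$. On $\Omega_m$ the Moore–Penrose inverse of this map is continuous in $t$. For $b\in\mathcal B$ we can therefore write $1_{\Omega_m}b=\sum_{k\le m}F_k(Y)b_k$ with $b_k\in\mathcal B$. Thus $1_{\Omega_m}b\in\mathcal C$, and letting $m\to\infty$ gives $b\in\mathcal C$. $\square$

PROOF OF THEOREM 4. Let $\delta_k=2^{-k-1}\delta$, and let $\alpha_k>0$ increase strictly to $H$. Starting from $(Y^{(0)},e^{(0)})=(Y,e)$, we construct subsolutions such that

$$(5.6)\qquad\begin{gathered}\|Y^{(k+1)}-Y^{(k)}\|_{\alpha_k\text{-Höl}}\le\delta_k\ \text{ a.s.},\qquad[e^{(k+1)}]\le3\delta_k,\\\|V(Y^{(k+1)})-V(Y^{(k)})\|_*\le\delta_k+\frac2\kappa\big([e^{(k)}]+\delta_k\big).\end{gathered}$$

All of them start at $y_0$, so they stay within distance $\delta$ of $Y$.

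Given $(Y^{(k)},e^{(k)})$, use Lemma 7(ii) to choose random polynomials for which $f=\sum_jDV_j(Y^{(k)})a_j$ satisfies $[e^{(k)}-f]\le\delta_k$. Let $(Y^N,e^N)$ be as in Lemma 6. For large $N$, Lemmas 6 and 7(i) give
$$[e^N]\le2\delta_k,\qquad\|V(Y^N)-V(Y^{(k)})\|_*\le\delta_k+\frac2\kappa[f].$$
The second inequality uses that $g^D$ is deterministic and bounded by $2/\kappa$. For large $N$, the event $\{\|Y^N-Y^{(k)}\|_{\alpha_k\text{-Höl}}>\delta_k\}$ also has probability at most $\delta_k$. Define the next pair as $(Y^{(k)},e^{(k)})$ on this event and as $(Y^N,e^N)$ elsewhere. It is a subsolution because rough equations are solved pathwise, and it satisfies (5.6).

By (5.6), $Y^{(k)}$ converges almost surely, in every Hölder norm of order less than $H$, to a process $\tilde Y$ within distance $\delta$ of $Y$. The bounds in the second line of (5.6) are summable. For fixed $D$ we may pass to the limit in $\int V(Y^{(k)})\,dX^D$, so $\|V(\tilde Y)-V(Y^{(k)})\|_*\to0$.

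Put $\Gamma_t(y)=y_t-y_0-\int_0^tV_0(y_u)\,du$. By (5.2), for each $k$,
$$\limsup_{|D|\to0}\Big\|\int_0^tV(\tilde Y)\,dX^D-\Gamma_t(\tilde Y)\Big\|_0\le\|V(\tilde Y)-V(Y^{(k)})\|_*+\|\Gamma_t(\tilde Y)-\Gamma_t(Y^{(k)})\|_0+[e^{(k)}].$$
The right side tends to $0$ as $k\to\infty$. Hence $\tilde Y$ is a Stratonovich solution. $\square$

5.4. *Applications.*

COROLLARY 1. *Suppose that (5.1) holds with $L=\mathbb R^n$. For every continuous process $\varphi$ with $\varphi_0=y_0$ and every $\delta>0$, some Stratonovich solution satisfies $\sup_t|Y_t-\varphi_t|\le\delta$ almost surely.*

PROOF. Assume $\delta\le1$ and cut off the vector fields outside the ball of radius $\sup|\varphi|+2$. Let $\Phi$ be the rough flow without defect, and put $x_t=\Phi_{0,t}^{-1}(\varphi_t)$. The paths $Y^m_t=\Phi_{0,t}(x^{D_m}_t)$ converge uniformly to $\varphi$. With $e^m_t=D\Phi_{0,t}(x^{D_m}_t)\dot x^{D_m}_t$, we have
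$$Y^m_t-\Phi_{s,t}(Y^m_s)=\int_s^te^m_u\,du+o(t-s)$$
uniformly as $t-s\to0$. By (R2) and (2.1), $(Y^m,e^m)$ is a subsolution. Take the first $m$ for which $\sup|Y^m-\varphi|\le\delta/2$, and apply Theorem 4. $\square$

Call $V$ *triangular* if, in some linear coordinates, the $k$th component of each of $V_1,\dots,V_d$ depends only on $y^1,\dots,y^{k-1}$.

COROLLARY 2. *Let $V_1,\dots,V_d$ be deterministic. Suppose that they are affine, or that they are real analytic and generate a Lie algebra spanning $\mathbb R^n$ at each point. Let $y_0$ and the smooth field $V_0$ be random, and suppose that the rough path solution does not explode. If $V$ is triangular, it is the only Stratonovich solution. Otherwise there are infinitely many.*

PROOF. Let $\mathcal A$ be the span of all the matrices $DV_j(x)$, $x\in\mathbb R^n$. We claim that $\mathcal A(y)=\mathcal A$ for every $y$. The inclusion $\mathcal A(y)\subset\mathcal A$ is clear, and so is equality in the affine case. In the analytic case, let $\ell$ be a linear form vanishing on $\mathcal A(y)$. All iterated derivatives of $\ell(DV_j)$ along the $V_i$ vanish at $y$. The same is then true along a local frame of brackets. So the Taylor series of $\ell(DV_j)$ at $y$ vanishes, and $\ell(DV_j)\equiv0$.

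Define $L_0=\mathbb R^n$ and $L_{k+1}=\operatorname{span}\mathcal AL_k$. These spaces decrease, and $L=L_n$ satisfies (5.1). Moreover,

$$(5.7)\qquad x-x'\in L_k\quad\Longrightarrow\quad V_j(x)-V_j(x')\in L_{k+1}.$$

If $L=0$, coordinates adapted to this flag make $V$ triangular. Conversely, a triangular $V$ has strictly triangular Jacobians, so $L=0$.

Suppose that $L=0$, and let $Y$ be a Stratonovich solution. The rough equation $dY'=V(Y')\,d\mathbf X+V_0(Y_t)\,dt$, $Y'_0=y_0$, is solved by successive integrations and does not explode. As in (5.2), it also holds in the Stratonovich sense. Hence $Y-Y'=\int(V(Y)-V(Y'))\circ dX$. By (5.7) and induction, $Y-Y'$ takes its values in every $L_k$, so $Y=Y'$. Then (R2) and (2.1) identify $Y$ with the rough path solution.

Suppose that $0\ne v\in L$, and let $Y$ be the rough path solution. After a cutoff, the subsolutions $Y^m$ with defect $v/m$ converge uniformly to $Y$. They differ from $Y$, since by (R2) a path determines its defect. Replace $(Y^m,v/m)$ by $(Y,0)$ on the event $\{\sup|Y^m-Y|>1\}$. This gives subsolutions of the original equation that converge to $Y$ in probability and, for large $m$, differ from it. By Theorem 4 there are Stratonovich solutions with the same two properties. $\square$

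Theorems 2 and 3 and Corollary 1 together cover every value of the Hurst parameter. For $H>1/2$ below, one first cuts off the vector field outside a random interval containing the ranges of $e^X$ and of the given solution.

COROLLARY 3. *Let $X$ be a real fractional Brownian motion with $0<H<1$, and consider $Y_t=1+\int_0^tY\circ dX$.*

*(i) If $H\le1/4$, there is no Stratonovich solution.*

*(ii) If $1/4<H\le1/2$, then $e^X$ is a Stratonovich solution, and every continuous process starting at $1$ is a uniform limit of Stratonovich solutions.*

*(iii) If $H>1/2$, then $e^X$ is the only Stratonovich solution.*
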